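\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\SF}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bd}{\mathbf d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\begin{center}
{\large\bf Off-Shell $\aleph_0$-Extended Chern-Simons Theories\\
and Bounds on Off-Shell Supergravity}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which three-dimensional Chern-Simons theories admit arbitrarily many ($\aleph_0$) rigid supersymmetries off shell, with finitely many auxiliary fields. They are exactly those whose gauge algebra has a Lagrangian ideal, namely BF theories with a possible cubic twist. For these we construct an off-shell formulation for every $N$, with a polynomial action and transformation rules given by formal power series. We also prove three bounds, valid for any finite set of auxiliary fields: $N\le3$ for compact non-Abelian Chern-Simons theory, $N\le6$ for conformal supergravity, and $N\le4$ for minimal or $SO(N)$-gauged Poincar\'e supergravity.
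\end{abstract}

\section{Introduction}

In three dimensions (3D) the dreibein, the gravitini and Chern-Simons (CS) gauge fields carry no local degrees of freedom, so spin does not limit the number $N$ of supersymmetries. Poincar\'e supergravity exists for every $N$ \cite{AT,HIPT}. Nishino and Gates \cite{NG} gauged its $SO(N)$ symmetry, coupled it to non-Abelian supersymmetric CS (SCS) theories and to Abelian BF theories, and named such systems $\aleph_0$ theories. Further models were given in \cite{NR}. In these formulations supersymmetry closes on translations only by the field equations, which set all field strengths to zero. It is natural to ask whether auxiliary fields can remove this restriction.

The known finite sets of auxiliary fields stop at small $N$. Non-Abelian SCS actions exist for $N\le3$ \cite{N3,KN}, and Kuzenko and Novak showed that the standard vector multiplet fails at $N=4$ \cite{KN}. The Abelian BF action exists for $N=4$ \cite{BG}. Higher $N$ is reached in harmonic or pure spinor superspace, with infinitely many fields \cite{inf}. Off-shell conformal supergravity actions are known for $N\le6$ \cite{BKNT,N6}, and off-shell Poincar\'e supergravity for $N\le4$ \cite{KLT,KN}. The Poincar\'e case $N=5$ was posed as an open problem in \cite{BKNT}. The failures at higher $N$ concern particular multiplets and do not exclude other choices.

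In this paper we allow any finite set of auxiliary fields. We first show that the supergravity theories of \cite{NG} cannot be taken off shell for $N\ge5$. We then show that compact non-Abelian SCS theories stop at $N=3$, and conformal supergravity at $N=6$. Finally we construct non-Abelian twisted BF theories off shell for every $N$. Together with the obstruction, this classifies the off-shell $\aleph_0$ CS theories. To our knowledge these results are new.

Our first argument refines the counting of Siegel and Ro\v cek \cite{SR} by keeping track of signatures and spins. The second uses the cohomology of a square-zero supercharge, familiar from twisting and from the Duflo-Serganova functor \cite{DS}. The construction uses the Batalin-Vilkovisky (BV) formalism, in which off-shell closure means that the master action is at most linear in antifields \cite{LL}. Hul\'ik and Grassi \cite{HG} recently used this criterion to constrain algebraic bosonic auxiliary fields in other theories.

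\section{Off-Shell Formulations in 3D}

All our theories have the action
\begin{equation}
S_{\rm CS}=\int\Big[\tfrac12\kappa(\mathcal A,d\mathcal A)+\tfrac16\kappa(\mathcal A,[\mathcal A,\mathcal A])\Big],\label{cs}
\end{equation}
where $\mathcal A$ takes values in a finite-dimensional real Lie superalgebra $\g$ with a nondegenerate invariant form $\kappa$. The supercharges obey
\begin{equation}
\{Q^I_\alpha,Q^J_\beta\}=2\delta^{IJ}(\gamma^a)_{\alpha\beta}P_a+2\varepsilon_{\alpha\beta}Z^{IJ},\qquad I,J=1,\dots,N.\label{qq}
\end{equation}
There are three families. Below, $\mathfrak k$ is any ordinary Lie algebra with an invariant metric, possibly zero.
\begin{itemize}
\item[(V)] $\g$ is an ordinary Lie algebra, supersymmetry is rigid, and $Z=0$. After elimination of the gaugini this includes the flat-space forms of eqs.~(3.5), (3.13) and (5.3) of \cite{NG}.
\item[(P)] $\g$ is the direct sum of $\mathfrak k$ and the Poincar\'e superalgebra extended by a gauged $\mathfrak r\subset so(N)$ and by charges $Z\in\mathfrak r^*$ \cite{HIPT}. The $Z$'s commute with $Q$, $P$ and each other. Eq.~(2.3) of \cite{NG} has $\mathfrak r=0$, and eqs.~(2.13) and (2.16) have $\mathfrak r=so(N)$.
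\item[(C)] $\g=osp(N|4)\oplus\mathfrak k$ and $Z=0$. This is conformal supergravity.
\end{itemize}
The vacuum is $\mathcal A=0$ in (V), and $\mathcal A=dx^aP_a$ otherwise.

A \emph{finite off-shell formulation} is a local Lorentz-covariant theory with finitely many fields, of the usual statistics, such that:
\begin{itemize}
\item[(i)] Its action is related to (\ref{cs}) by invertible local covariant field redefinitions, and by adding or removing auxiliary fields or fields that are pure gauge under algebraic shifts.
\item[(ii)] Its supersymmetries and gauge symmetries agree on shell with those of (\ref{cs}), and their algebra closes without the field equations. Up to gauge transformations, $P_a$ acts as $\partial_a$, or in supergravity as a diffeomorphism. Transformations proportional to field equations, such as the ``extra'' symmetries of \cite{NG}, are not admitted as generators.
\item[(iii)] The symmetries of the vacuum obey the relations of $\g$. In (V) they obey those of the direct sum of $\g$ and the supertranslation algebra.
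\end{itemize}
We allow formal power series in the fields, with finitely many derivatives at each order. The CS form of supergravity does not itself satisfy (ii), because its $P_a$ transformations differ from diffeomorphisms by field equations.

Our bounds use only the following consequences. Let $R=\mathbb R[\partial_0,\partial_1,\partial_2]$. The linearized fields span a finite free $R$-module $E$, and the kinetic operator is a map $\K:E\to E^\vee$. Here $\vee$ is the dual over $R$, with operators acting by their formal adjoints. Put
\begin{equation}
\M=E/\ker\K .
\end{equation}
Since $\K$ annihilates linearized gauge transformations, the vacuum symmetries that commute with translations act $R$-linearly on $\M$. They preserve $\K$ and obey their commutation relations exactly.

Let $\Omega=R\otimes\Lambda[dx]$. For (\ref{cs}) itself, $\K$ is the middle map of $\Omega\otimes\g$. This is the Koszul complex of $\partial_a+\ad P_a$, with $\ad P_a=0$ in (V). Its only cohomology is $\g$, in degree three. Hence $\M$ has projective dimension one, and
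\begin{equation}
\K:\M\xrightarrow{\ \sim\ }\M^\vee,\qquad \Ext^1_R(\M,R)=\g.\label{ext}
\end{equation}
The operations in (i) only add or remove free summands of $\M$ on which $\K$ is invertible. Thus (\ref{ext}) holds in every formulation.

Constant internal gauge transformations act on $\Ext^1_R(\M,R)$ by the adjoint action. Indeed, a correction proportional to field equations factors through the free module $E^\vee$, and so acts as zero on $\Ext^1$.

\section{Poincar\'e Supergravity beyond $N=4$}

\begin{theorem}
For $N\ge5$, no theory of family {\rm(P)} has a finite off-shell formulation in which the $Z^{IJ}$ act nilpotently on $\M$. The proviso is unnecessary if $\mathfrak r$ is zero or semisimple. In particular it is unnecessary for the theories of \cite{NG}.
\end{theorem}

To prove this, evaluate $\M$ at a nonzero momentum with only a time component $\omega$. We obtain a finite-dimensional complex space $V$. The quadratic action gives it a nondegenerate Hermitian form, whose kernel is $\K$ for bosons and $i\K$ for fermions. Let $V_j$ be the subspace of rotation spin $j$, and define
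\begin{equation}
\chi(z)=\sum_j\operatorname{signature}(V_j)\,z^{2j}\in\mathbb Z[z,z^{-1}].
\end{equation}
We compute $\chi$ in two ways.

First we use (i). An invariant Hermitian form on the Lorentz representation of spin $j$ has signs that alternate along the rotation weights. Its character is $\pm(z^{2j}-z^{2j-2}+\cdots)$, which is invariant under $z\to-1/z$. The same invariance then holds for every finite-dimensional representation. The kinetic matrix of a block of auxiliary fields is invertible at all momenta, so its character can be computed at momentum zero, where the form is Lorentz invariant. The auxiliary fields therefore contribute an invariant Laurent polynomial $\alpha(z)$.

For the CS fields choose the gauge $\mathcal A_0=0$. The form is then proportional to
\[
\varepsilon^{ij}\kappa\big(\bar{\mathcal A}_i,(i\omega+\ad P_0)\mathcal A_j\big).
\]
Since $\ad P_0$ is nilpotent, it can be scaled to zero without changing any signature. The CS fields thus contribute $g(z)=\pm(z^2-z^{-2})\sigma(z)$, where $\sigma$ is the character of the invariant form on $\g$. The gravitini give $\sigma$ the odd part $\pm N(z-z^{-1})$. With $y=z^2$ we have
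\begin{equation}
\chi=\alpha+g,\qquad g(-1/z)=-g(z),\qquad g_{\rm odd}=\pm Nz^{-3}(y+1)(y-1)^2.\label{first}
\end{equation}

Next we use (ii). With the usual factors of $i$, invariance of the action makes the supercharges self-adjoint on $V$. For a suitable sign of $\omega$ and a suitable normalization they satisfy
\[
\{q^I_\alpha,q^J_\beta\}=2|\omega|\,\delta^{IJ}\delta_{\alpha\beta}+2\varepsilon_{\alpha\beta}Z^{IJ}.
\]
If $\mathfrak r$ is semisimple, the $Z$'s are automatically nilpotent on $V$. They commute, so their nilpotent combinations form an $\mathfrak r$-invariant subspace of $\mathfrak r^*_{\mathbb C}$. This subspace contains the root vectors, which shift weights, and is therefore everything.

Multiply the $q$'s by the inverse square root of the matrix $|\omega|\delta+\varepsilon Z$. This is a terminating series in commuting self-adjoint operators. We obtain self-adjoint Clifford generators, which combine into $N$ canonical fermionic oscillators of spin $\frac12$. Then $V$ is the tensor product of their Fock space, with its positive form, and the space of Fock vacua. Hence
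\begin{equation}
\chi(z)=(1+z)^Nf(z),\qquad f\in\mathbb Z[z,z^{-1}].\label{second}
\end{equation}

Equations (\ref{first}) and (\ref{second}) give
\[
2g=\chi(z)-\chi(-1/z)=f_1(1+z)^N+f_2(1-z)^N
\]
with integral Laurent polynomials $f_1,f_2$. Reduction modulo two shows that $f_1\equiv f_2$. Writing $(1+z)^N=u_N(y)+z\,w_N(y)$, we get
\[
g=\tfrac12(f_1+f_2)\,u_N+\tfrac12(f_1-f_2)\,z\,w_N .
\]
So the even and odd parts of $g$ separately lie in the ideal generated by $u_N$ and $w_N$.

Put $t=y-1$ and $I_N=(u_N,w_N)\subset\mathbb Z[t]$, and note that $I_{N+1}\subset I_N$. Since $u_N^2-yw_N^2=(-t)^N$, the element $y$ is invertible modulo $I_N$, and negative powers of $y$ are harmless. We arrive at the necessary condition
\begin{equation}
N\,\Gamma\in I_N,\qquad \Gamma=t^2(t+2).\label{cond}
\end{equation}
It fails for every $N\ge5$, as we now check.

\emph{$N=5,6,7$.} We have $w_5=t^2+12t+16$ and $5w_5-u_5=64+40t$. Modulo $w_5$, the ideal $I_5$ is the lattice spanned by $64+40t$ and $16t$, while $\Gamma\equiv160+104t$. The equation $N\Gamma=a(64+40t)+16bt$ gives $a=5N/2$ and $b=N/4$. So (\ref{cond}) forces $4\mid N$.

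\emph{$N=8$.} We have $w_7=t^3+24t^2+80t+64$ and $7w_7-u_7=16(24+28t+7t^2)$. Modulo $w_7$, the ideal $I_7$ is $16$ times the lattice spanned by
\[
24+28t+7t^2,\qquad 32+24t,\qquad 32t+24t^2 ,
\]
while $8\Gamma\equiv16(-32-40t-11t^2)$. Let $a$ be the coefficient of the first basis vector. The constant term requires $a$ to be even, and the $t^2$ term requires it to be odd.

\emph{$N\ge9$.} Set $y=-3$. Since $1+\sqrt{-3}$ is twice a sixth root of unity, $2^{N-1}$ divides $u_N(-3)$ and $w_N(-3)$. At this point $\Gamma=-32$, and $2^{N-1}$ does not divide $32N$. This proves Theorem 1.

The identity $\Gamma=(y+1)u_4-2yw_4$ shows that there is no such obstruction for $N\le4$, in agreement with \cite{KLT,KN}. The argument also applies to family (V), where $\sigma$ is just the signature of $\kappa$. Setting $y=-3$ in $\sigma(y^2-1)\in I_N$ shows that $2^{N-4}$ divides this signature when $N\ge4$.

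\section{SCS Theories and Conformal Supergravity}

An ideal $\ell\subset\g$ is \emph{Lagrangian} if it equals its orthogonal complement under $\kappa$.

\begin{theorem}
Consider a theory of family {\rm(V)}.

{\rm(a)} If it has a finite off-shell formulation for some $N\ge4$, then $\g\otimes\mathbb C$ has a Lagrangian ideal. This is impossible if $\g$ has a nonzero semisimple ideal, whatever the number of simple factors and their levels.

{\rm(b)} It has a finite off-shell formulation for every $N$ if and only if $\g$ has a Lagrangian ideal.
\end{theorem}

\begin{theorem}
For $N\ge7$, no theory of family {\rm(C)} has a finite off-shell formulation.
\end{theorem}

The ``if'' part of Theorem 2(b) is proved in Section 5. The other statements follow from one exact sequence.

Extend scalars to a field $K\supset\mathbb R$ for which there are linearly independent $\lambda^1,\lambda^2\in K^N$ with $\lambda^\alpha\cdot\lambda^\beta=0$. For $K=\mathbb C$ and $N=4$ we can take $(1,i,0,0)$ and $(0,0,1,i)$. By (\ref{qq}), the supercharge $Q_\lambda=\lambda^{\alpha I}Q^I_\alpha$ satisfies
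\begin{equation}
Q_\lambda^2=0,\qquad \partial_a=\{Q_\lambda,Q'_a\}\label{exact}
\end{equation}
for suitable supercharges $Q'_a$.

Let $U$ be the enveloping algebra of the supertranslations. It is finite and free over $R$. For a bounded complex $(X,d)$ of finitely generated $U$-modules, let $H(X)$ be the $\mathbb Z_2$-graded cohomology of $d+Q_\lambda$. It is invariant under quasi-isomorphisms of $(X,d)$. By (\ref{exact}) it is annihilated by the $\partial_a$, and is therefore finite-dimensional.

If the terms of $X$ are projective over $R$, there is a natural isomorphism
\begin{equation}
H(X)\simeq H(X^\vee)^*.\label{dual}
\end{equation}
To see this, let $\mathcal E=K[x^0,x^1,x^2]$, which is the injective hull of the $R$-module $K$. Tensor $X$ with the exact \v Cech complex
\[
0\to R\to\bigoplus_aR[\partial_a^{-1}]\to\bigoplus_{a<b}R[(\partial_a\partial_b)^{-1}]\to R[(\partial_0\partial_1\partial_2)^{-1}]\to\mathcal E\to0 .
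\]
The three middle terms become acyclic, because on each summand some $\partial_a$ is both invertible and null-homotopic. Hence
\[
H(X)\simeq H(X\otimes_R\mathcal E)=H\big(\Hom_R(X^\vee,\mathcal E)\big)=\Hom_R\big(H(X^\vee),\mathcal E\big)=H(X^\vee)^*.
\]

Now resolve $\M$ by $X=(X^{-1}\to X^0)$, with $X^0$ free over $U$. The kernel $X^{-1}$ is projective over $R$, since $\M$ has projective dimension one. The operator $\K$ gives a self-adjoint chain map $X\to X^\vee$. Its cone $L$ is self-dual, and in the sequence $0\to X^\vee\to L\to X[1]\to0$ the two maps are adjoint. By (\ref{ext}), $L$ is quasi-isomorphic to the $U$-module $\g$. With $W=H(\M)$ we obtain the exact sequence
\begin{equation}
W\longrightarrow W^*\xrightarrow{\ \pi\ }H(\g)\xrightarrow{\ \pi^\dagger\ }W\longrightarrow W^*.\label{seq}
\end{equation}
Here $\pi^\dagger$ is the adjoint of $\pi$ for the nondegenerate form that (\ref{dual}) induces on $H(\g)=H(L)$. Any symmetry that commutes with $U$ lifts to $X$, and then acts on $L$ and on the whole sequence.

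\emph{Proof of Theorem 2(a).} In family (V) the supercharges act on $\g$ as zero, since $\g$ is purely even. So $H(\g)=\g\otimes K$.

The form on this space is a nonzero multiple of $\kappa$. Indeed, by naturality of (\ref{dual}) it is proportional to the isomorphism $\g\to\Ext^3_R(\g,R)=\g^*$ given by the self-duality of $L$. That isomorphism depends only on the underlying $R$-modules. We may therefore compute it with $\Omega\otimes\g$ in place of $L$, where it is $\kappa$.

Exactness of (\ref{seq}) now gives
\[
\ell:=\operatorname{im}\pi=\ker\pi^\dagger=\ell^\perp .
\]
Constant gauge transformations commute with $U$, so they preserve $\ell$. Thus \emph{$\g\otimes K$ has a Lagrangian ideal}. Taking $K=\mathbb C$ proves the first assertion.

A Lagrangian ideal is Abelian, because $\kappa([\ell,\ell],\g)=\kappa(\ell,[\ell,\g])=0$. If $\mathfrak s$ is a semisimple ideal, then $[\mathfrak s,\ell]\subset\mathfrak s\cap\ell=0$, and so
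\[
\kappa(\mathfrak s,\ell)=\kappa([\mathfrak s,\mathfrak s],\ell)=\kappa(\mathfrak s,[\mathfrak s,\ell])=0 .
\]
Hence $\mathfrak s\subset\ell^\perp=\ell$, which forces $\mathfrak s=0$.

\emph{Proof of ``only if'' in Theorem 2(b).} We use two classical facts. First, if a finitely generated commutative real algebra has no homomorphism to $\mathbb R$, then $-1$ is a sum of squares in it \cite{BCR}. Second, by Pfister's theorem \cite{Pf}, in the field
\[
K_k=\mathbb R(\xi_1,\dots,\xi_n)(\xi_0),\qquad \xi_0^2+\xi_1^2+\cdots+\xi_n^2=0,\qquad n=2^k,
\]
the element $-1$ is not a sum of fewer than $2^k$ squares.

The Lagrangian ideals of $\g$ form a real subvariety of a Grassmannian. Suppose it has no real point, and cover it by finitely many affine charts. There is a number $m$ such that $-1$ is a sum of $m$ squares in the coordinate ring of each chart. The variety therefore has no point over $K_k$ when $2^k>m$.

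For $N=2(2^k+1)$, however, we can take $\lambda^1=(\xi,0)$ and $\lambda^2=(0,\xi)$ over $K_k$. An off-shell formulation would then produce such a point. So none exists for this $N$.

\emph{Proof of Theorem 3.} Use only the supercharges with $I\le4$, and take $K=\mathbb C$. The algebra $so(N-4)$ commutes with them and acts on (\ref{seq}). A self-dual irreducible representation $\rho$ has the same multiplicity in $W$ and $W^*$, and hence in the kernel and the cokernel of $W\to W^*$. Its multiplicity in $H(\g)$ is therefore even. Passing to $Q_\lambda$-cohomology removes copies of $\rho$ in pairs, so its multiplicity in $\g$ is also even.

On the other hand, as a representation of $so(N-4)$,
\[
\g=\text{singlets}\ \oplus\ 8\times\text{vector}\ \oplus\ so(N-4).
\]
For $N\ge7$ let $\rho$ be a simple ideal of $so(N-4)$. It occurs nine times if $N=7$, and once otherwise. This contradiction proves the theorem.

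The same reasoning shows that $\dim\g$ must be even for $N\ge4$. Since $\dim osp(6|4)=49$, the $N=6$ theory needs an additional vector. This explains the $U(1)$ field in the actions of \cite{N6}. The linearized $N=7$ invariant of \cite{BHRT} contains further gauge fields charged under $SO(7)$, and so lies outside family (C).

\section{Off-Shell $\aleph_0$ BF Theories}

Let $\ell\subset\g$ be a Lagrangian ideal and put $\h=\g/\ell$. An isotropic complement identifies $\g$ with $\h\oplus\h^*$, a $T^*$-extension in the sense of Bordemann \cite{Bo}. The action (\ref{cs}) becomes a BF action twisted by a three-cocycle $H\in\Lambda^3\h^*$.

\begin{theorem}
For every real Lie algebra $\h$, every three-cocycle $H$ and every $N$, the action
\begin{equation}
S_0=\int\Big[\langle B,F(A)\rangle+\tfrac16H(A,A,A)\Big]+\int d^3x\,\langle\chi,\psi\rangle\label{bf}
\end{equation}
has a finite off-shell formulation. Each of the auxiliary multiplets $\psi$ and $\chi$ has $[(2N+2)4^N-2]\dim\h$ components. The transformation rules are formal power series, and are polynomial if $\h$ is nilpotent.
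\end{theorem}

Introduce a constant commuting spinor ghost $\epsilon$, and put $v^a=\bar\epsilon\gamma^a\epsilon$. We need a BV extension $S$ of $S_0$, at most linear in antifields, such that $\frac12(S,S)$ generates the translation $v\cdot\partial$. The coefficients of the antifields are then transformation rules that preserve $S_0$ and close off shell. We start from an on-shell solution and remove its higher antifield terms by canonical transformations.

Take as coordinates the $\h$-valued variables
\[
\bA=c+A+B^*+b^*,\qquad \psi,\qquad \chi^*.
\]
The components of $\bA$ are forms of degrees $0,1,2,3$ and ghost numbers $1,0,-1,-2$, as in \cite{AKSZ}. Here $c$ and $b$ are the ghosts of $A$ and $B$. The conjugate momenta are $c^*,A^*,B,b,\psi^*,\chi$. With $\nabla=\partial+\ad A$ and $\bd=d+s-\iota_v$, define $s$ by
\begin{equation}
\bd\bA+\tfrac12[\bA,\bA]=0,\qquad s\chi^*=\psi-[c,\chi^*],\qquad s\psi=v\cdot\nabla\chi^*-[c,\psi].\label{s}
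\end{equation}
Then $s^2=v\cdot\partial$. On $\bA$ this follows from the Jacobi identity. On $\psi$ and $\chi^*$ it follows from $sc+\frac12[c,c]=\iota_vA$ and $\iota_v^2=0$. The cocycle condition gives $s\int H(\bA,\bA,\bA)=0$. Hence
\begin{equation}
S=\sum\int(\text{momentum})\cdot s(\text{coordinate})+\tfrac16\int H(\bA,\bA,\bA)\label{S}
\end{equation}
solves the master equation. Its antifield-free part is (\ref{bf}), for a suitable choice of signs in the momenta.

Call a term of $s$ \emph{bad} if it occurs in $sc$, $sA$ or $s\psi$ and contains an antifield, or if it occurs in $sB^*$, $sb^*$ or $s\chi^*$ and contains at least two. The other terms are \emph{good}. The bad terms are exactly those that make the first part of (\ref{S}) nonlinear in antifields. Commutators of good terms are good. The \emph{order} of a term is the number of coordinates in it.

\medskip\noindent\emph{Step 1: the linear theory.} Let
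\[
\SF=R\otimes\Lambda[\theta,dx]\otimes\operatorname{Sym}[d\theta]
\]
be the complex of forms on $N$-extended superspace. Put $D=d+\mathcal L_\epsilon$, where $\mathcal L_\epsilon$ is the Lie derivative along $\epsilon\cdot\partial_\theta+(\bar\epsilon\gamma^a\theta)\partial_a$. Then $D^2=v\cdot\partial$.

Let $w$ count the factors $\theta$ and $d\theta$. On the part with $w>0$, the operator $w^{-1}\theta\cdot\partial/\partial(d\theta)$ is a contracting homotopy for $d$. Denote its image in degree $j$ by $C^j$. Then $\SF^j=\Omega^j\oplus C^j\oplus dC^{j-1}$, all summands are finite and free over $R$, and $d:C^j\to dC^j$ is invertible. Keep the forms of degree at most two and the closed three-forms. They make up the $D$-invariant module
\[
\Omega\oplus\bigoplus_{j=0}^2\big(C^j\oplus dC^j\big).
\]

Each pair can be split off. Let $p$ be the projection onto $dC^j$. The component $pD:C^j\to dC^j$ is just $d$, so after adjoining $\epsilon$ the module is the direct sum of
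\[
C^j[\epsilon]\oplus DC^j[\epsilon]\qquad\text{and}\qquad\{x:\ px=pDx=0\}.
\]
Both are $D$-invariant. We call the first a \emph{trivial pair}; it has the contracting homotopy $Dx\mapsto x$, $x\mapsto0$. The second is identified with the remaining summands by $x\mapsto x-d^{-1}pDx$.

Splitting off the pairs $j=0$ and $j=2$ leaves
\begin{equation}
\I=\Omega\oplus C^1\oplus dC^1,\qquad \operatorname{rank}C^1=(2N+2)4^N-2,
\end{equation}
with an induced operator, again called $D$. It has two properties.

($\alpha$) The submodule $\I^{\ge2}[\epsilon]$ is $D$-invariant, and the quotient $T=\I/\I^{\ge2}$ differs from $\SF/\SF^{\ge2}$ by a trivial pair. Indeed, the original $D$ never lowers the form degree. The correction from $j=0$ vanishes on degrees $\ge2$, and the correction from $j=2$ takes values in degrees $\ge2$.

($\beta$) By an isomorphism equal to the identity at $\epsilon=0$, $\I[\epsilon]$ is the sum of $(\Omega[\epsilon],d+\iota_v)$ and a trivial pair. To see this, split off the pair $j=1$ as well. Give $\partial$ dimension $1$, give $dx$ dimension $-1$, and give $\theta,d\theta,\epsilon$ dimension $-\frac12$. All our operators have dimension zero. A term $\epsilon^k$ of the operator induced on $\Omega$ changes the form degree by $1-k$, so it contains $1-k/2$ derivatives. Thus $k=0$ or $k=2$. The $k=2$ term is algebraic and has anticommutator $v\cdot\partial$ with $d$, so it is $\iota_v$.

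Identify $\Omega^3,\Omega^2,\Omega^1,\Omega^0,C^1,dC^1$ with the linear functions of $c,A,B^*,b^*,\chi^*,\psi$ and their derivatives, suppressing the $\h$ index. This fixes the spins and statistics of $\psi$ and $\chi$. The direct sum in ($\beta$) is then the linear part of (\ref{s}), up to signs of basis vectors. So ($\beta$) is a linear change of coordinates that turns the linear part of $s$ into $D$. By ($\alpha$), $D$ has no bad terms.

\medskip\noindent\emph{Step 2: gauge covariance.} Call a Lie series \emph{covariant} if it is built from $F,\psi,B^*,b^*,\chi^*$ and their covariant derivatives. The leading terms of such series are precisely the Lie polynomials in
\[
\I_{\rm cov}=\I^{\le1}\oplus\M_0,\qquad \M_0=\ker(d|_{\I^2}).
\]
This is the standard choice of covariant jet coordinates \cite{BBH}.

Both $\M_0[\epsilon]$ and $\I_{\rm cov}[\epsilon]$ are $D$-invariant. For $\M_0$, the term of $D$ linear in $\epsilon$ anticommutes with $d$, and the higher terms vanish by ($\alpha$). For $\I_{\rm cov}$ we use in addition $d\I^1\subset\M_0$. The quotient $\I_{\rm cov}/\M_0$ is $T$.

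The operator (\ref{s}) has the form
\begin{equation}
sc=-\tfrac12[c,c]+\iota_vA+\cdots,\qquad sA=-\nabla c+\cdots,\qquad s\phi=-[c,\phi]+\cdots,\label{cov}
\end{equation}
where $\phi$ is any other coordinate and the dots are covariant. For any such $s$, the operator $s+\ad c$ preserves covariant series. Substitution then shows that the form (\ref{cov}) survives any invertible shift of the coordinates by covariant series.

The shifts in Step 1 lie in $\I_{\rm cov}[\epsilon]$. By ghost number, the only other possible term is a shift of $c$ by $\epsilon A$, and it has the wrong statistics. We may therefore perform Step 1 with covariant derivatives. After this, $s$ has the form (\ref{cov}) and has no bad terms of order one.

\medskip\noindent\emph{Step 3: removal of the bad terms.} Suppose bad terms first occur at order $n\ge2$. They are leading terms of covariant series. So they define an element $Y$ of ghost number one in
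\[
\mathfrak B_n=\Hom_R\big(\I,\operatorname{Lie}_n(\I_{\rm cov})\big)[\epsilon]\big/\text{good terms}.
\]
Here $\operatorname{Lie}_n$ denotes Lie polynomials of order $n$, on which $R$ acts by the Leibniz rule. The differential $[D,\,\cdot\,]$ squares to zero. All terms of lower order are good, so $s^2=v\cdot\partial$ implies that $Y$ is a cocycle.

We claim that $\mathfrak B_n$ has no cohomology in positive ghost number. Filter it by the number $k$ of antifields in the image, and by the submodule $\I^{\ge2}$ of the source. The graded pieces are direct summands of finite sums of the complexes
\begin{equation}
\Hom_R\big(\mathcal J,\ T^{\otimes k}\otimes\M_0^{\otimes(n-k)}\big)[\epsilon],\label{piece}
\end{equation}
with tensor products over $\mathbb R$. Either $\mathcal J=\I^{\ge2}$ and $k\ge1$, or $\mathcal J=T$ and $k\ge2$.

By ($\alpha$) we may replace one factor $T$ of the target by $\SF/\SF^{\ge2}$, since a trivial pair contributes an acyclic summand. Use the finite filtration by $w$ on this factor. The only part of the differential that lowers $w$ is $\epsilon\cdot\partial_\theta$. Its cohomology on $\Lambda[\theta]\otimes\mathbb R[\epsilon]$ consists of the constants. So (\ref{piece}) can have cohomology only in the ghost numbers of its $\epsilon$-independent part.

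Now $T$ has ghost numbers $-2$ and $-1$, $\M_0$ has ghost number $0$, and $\I^{\ge2}$ has ghost numbers $0$ and $1$. The $\epsilon$-independent part thus has ghost number at most $-k$ in the first case, and at most $2-k$ in the second. Neither is positive, which proves the claim.

Hence $Y=[D,X]$ modulo good terms, for some bad $X$ of ghost number zero. We can choose $X$ Lorentz invariant, by complete reducibility. Shifting the coordinates by a covariantization of $X$, with the appropriate sign, removes $Y$. It keeps the form (\ref{cov}) and leaves lower orders unchanged. Induction on $n$ removes all bad terms. Each change of coordinates extends to the momenta as a canonical transformation.

\medskip\noindent\emph{Step 4: the cubic twist.} It remains to treat the last term of (\ref{S}), in which $\bA$ is now a Lie series in the new coordinates. Let $\mathfrak L$ be the free Lie superalgebra on these coordinates and their derivatives, completed by order. Consider $\Lambda^\bullet\mathfrak L\otimes\Lambda[dx]\otimes\mathbb R[\epsilon]$ with differential $\bd+\Delta$, where $\Delta$ is the Chevalley-Eilenberg boundary. The first equation of (\ref{s}) says that $(\bd+\Delta)e^{\bA}=0$.

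Since $s$ has no bad terms, the elements with at most one antifield form a subcomplex. The quotient is acyclic. Indeed, its elements have order at least two, and the differential does not lower the order. At fixed order the exterior degree is bounded. Moreover $\Delta$ is exact there, because the homology of a free Lie superalgebra is confined to orders zero and one. Therefore
\[
e^{\bA}=\Xi+(\bd+\Delta)\Theta,
\]
where $\Xi$ is at most linear in antifields and $\Theta$ is at least quadratic. Both can be chosen Lorentz invariant.

Evaluate this identity in $\h$, apply $H$ to the third exterior power, and integrate. The cocycle condition is $H\circ\Delta=0$, so
\begin{equation}
\tfrac16\int H(\bA,\bA,\bA)=\int H(\Xi)\pm s\int H(\Theta).
\end{equation}
The canonical transformation generated by $\int H(\Theta)$ shifts only the momenta. With the appropriate sign it removes the last term. The resulting $S$ is at most linear in antifields.

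At $\epsilon=0$, the transformation of Step 1 is the identity, and those of Steps 3 and 4 have generators at least quadratic in antifields. So $S_0$ is still (\ref{bf}), which gives (i). The master equation gives (ii). No term of $S$ shifts the vacuum or alters its symmetry algebra, which gives (iii). If $\h$ is nilpotent, sufficiently long Lie words vanish and all series terminate. This proves Theorem 4 and completes Theorem 2.

\section{Concluding Remarks}

We have found that the CS theories with off-shell $\aleph_0$ supersymmetry and finitely many auxiliary fields are exactly the twisted BF theories. For rigid supersymmetry, Theorem 4 extends the Abelian on-shell BF theory of \cite{NG} to an arbitrary gauge algebra and to off-shell closure. The compact non-Abelian SCS theories of \cite{NG} are necessarily on-shell for $N\ge4$, and its supergravity theories for $N\ge5$. The bounds $N\le3$ for SCS theories and $N\le6$ for conformal supergravity are attained by \cite{N3,N6}. Theorem 1 answers the $N=5$ question of \cite{BKNT} negatively within the class stated there.

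Some cases remain open. Our bounds do not cover infinitely many auxiliary fields, or Abelian $\mathfrak r$ with central charges acting non-nilpotently. Theorems 2 and 3 use the off-shell closure of the commutator of a supersymmetry with a gauge transformation, as required by (ii). For a fixed $N\ge4$ we have not decided all cases in which $\g\otimes\mathbb C$ has a Lagrangian ideal but $\g$ has none. Finally, we make no claim that the series of Section 5 converge, or that its set of auxiliary fields is minimal.

\end{document}
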